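\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pd}{\mathcal P_d(\mathbb R^n)}

\begin{document}

\title[Markov--Bernstein inequalities and curvature]{Dimension-free Markov--Bernstein inequalities under an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17; Secondary 41A63, 60E15, 32A10, 28A75}

\keywords{Markov--Bernstein inequality; curvature bound; Gibbs measure; Freud weight; zero set of a polynomial; unimodal density}

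\begin{abstract}
Let $\mu=e^{-V}dx$ be a probability measure on $\R^n$ with $D^2V\le\kappa I$.
We prove that
\[
\|\nabla f\|_{L^p(\mu)}\le e\sqrt{2\kappa d/p}\;\|f\|_{L^p(\mu)}
\]
for every real $p\ge2$ and every polynomial $f$ of degree at most $d$.
No independence, symmetry or log-concavity is assumed, and the order is optimal
in $\kappa$, $d$ and $p$. The same method shows that the zero set of a nonzero
real polynomial of degree $d$ has $\mu$-surface area at most
$d\sqrt{\kappa/(2\pi)}$. This extends Kane's Gaussian theorem, with its sharp
constant, to all such measures.

The method also handles unbounded Hessians. It gives a bound for log-concave
measures in terms of moments of $D^2V$. It also gives the exact order
$d^{1-1/\alpha}p^{-1/\alpha}$, for all $p\ge2$, for Freud weights
$e^{-|t|^\alpha}$, $\alpha>2$, coupled by a bounded quadratic interaction of
any strength. Finally, for products of unimodal densities we prove the Markov
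inequality with the factor $d^2$ for all $p\ge1$, with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A Markov--Bernstein inequality bounds the gradient of a polynomial by the
polynomial itself, at a cost that depends on the degree. For a probability
measure $\mu$ on $\R^n$, $1\le p<\infty$ and $d\in\N$, let $M_p(\mu,d)$ be the
least constant for which
\[
\|\nabla f\|_{L^p(\mu)}\le M_p(\mu,d)\,\|f\|_{L^p(\mu)}
\]
holds for all polynomials $f\in L^p(\mu)$ of degree at most $d$. On the line,
the growth of this constant is classical. It is of order $d^2$ for the uniform
distribution on an interval \cite{HST}, of order $\sqrt d$ for the standard
Gaussian measure $\gamma$ \cite{Fr}, and of order $d^{1-1/\alpha}$ for the
Freud weights $e^{-|t|^\alpha}$, $\alpha>1$ \cite{LL}. See \cite{BE} for the
general theory.

In high dimensions one wants the same orders with constants that do not depend
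on $n$. Eskenazis and Ivanisvili \cite{EI} asked whether
$M_p(\gamma^n,d)\le C(p)\sqrt d$, and proved this with a larger power of $d$
for $p\ne2$. Kosov \cite{Kos} answered their question for even integers $p$.
For the same exponents he obtained the factor $d^2$ for products of bounded
unimodal densities, and the factor $d^{1-1/\alpha}$ for products of Freud
weights with $\alpha$ an even integer. Chen, Chewi, Lu and Zhang \cite{CCLZ}
then proved that
\begin{equation}\label{eq-CCLZ}
\|\nabla f\|_{L^p(\gamma^n)}\le 2e\sqrt{2d/p}\;\|f\|_{L^p(\gamma^n)}
\end{equation}
for all $p\ge2$ and all real polynomials of degree at most $d$. They also
showed that the answer is negative for $p=1$.

All these dimension-free results concern product measures. Moreover, the
arguments of \cite{Kos} that give the exact order need $p/2$ to be an integer,
and the proof of \eqref{eq-CCLZ} relies on Gaussian rotations. Some assumption
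on $\mu$ is certainly needed, since there is no dimension-free inequality for
the uniform distribution on the isotropic Euclidean ball \cite{GM22}. We show
that a one-sided bound on the Hessian of the potential is enough, and that it
yields the Gaussian order for every $p\ge2$. In addition, we extend the results
of \cite{Kos} on Freud weights and unimodal densities beyond even exponents.

\subsection{Measures with curvature bounded from above}

\begin{definition}
Let $\kappa>0$. A probability measure $\mu=e^{-V}dx$, where
$V\colon\R^n\to\R$, has \emph{curvature at most $\kappa$} if the function
$\frac\kappa2|x|^2-V(x)$ is convex.
\end{definition}

For $V\in C^2$ this means that $D^2V\le\kappa I$, which is the reverse of the
Bakry--\'Emery condition. It holds whenever $\nabla V$ is $\kappa$-Lipschitz.
Such a measure may have strongly dependent coordinates, many modes and heavy
tails.

\begin{theorem}\label{th-main}
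Let $\mu$ be a probability measure on $\R^n$ with curvature at most $\kappa$,
and let $d\in\N$. Then
\[
M_p(\mu,d)\le e\sqrt{\frac{2\kappa d}{p}}\qquad\text{for } 2\le p<\infty,
\]
and $M_p(\mu,d)\le3\sqrt\kappa\,d$ for $1\le p<2$.
\end{theorem}

The first bound has the optimal order in all three parameters: for the
Gaussian measure with covariance $\kappa^{-1}I$ one has
$M_p\ge\sqrt{\kappa d/(2p)}$, see \eqref{eq-gauss-lower}. The second bound
extends the Gaussian estimate of Maurey and Pisier recorded in \cite{EI}.

Theorem~\ref{th-main} follows from an estimate for the growth of $f$ in complex
directions. Throughout the paper, $X$ has law $\mu$, and $W$ is an independent
random vector in $\C^n$ with density $\pi^{-n}e^{-|w|^2}$.

\begin{theorem}\label{th-walsh}
Let $\mu$ have curvature at most $\kappa$, let $f$ be a polynomial of degree at
most $d$ with complex coefficients, and let $r>0$. Then
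\begin{align}
\|f(X+\sqrt r\,W)\|_p&\le(1+\kappa r)^{d/2}\,\|f(X)\|_p
&&\text{for } 2\le p<\infty,\label{eq-walsh-a}\\
\|f(X+\sqrt r\,W)\|_p&\le e^{d\sqrt{\kappa r/2}}\,\|f(X)\|_p
&&\text{for } 0<p<\infty.\label{eq-walsh-b}
\end{align}
Equality holds in \eqref{eq-walsh-a} for the centered Gaussian measure with
covariance $\kappa^{-1}I$ and $f(x)=(x_1+ix_2)^d$.
\end{theorem}

To prove \eqref{eq-walsh-a}, we show that the logarithm of
\[
\Phi(r)=\E|f(X+\sqrt r\,W)|^p
\]
is a convex function of $\log(1+\kappa r)$. The degree of $f$ bounds the slope
of this function at infinity by $pd/2$, and convexity carries the bound back to
$r=0$. This is the pattern of Almgren's frequency monotonicity. The convexity
comes from a Bochner-type identity, in which the curvature of $\mu$ and that of
the noise combine to give $\kappa/(1+\kappa r)$. The identity is useful because,
for $p\ge2$, the function $|f|^p$ is positive definite on holomorphic
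differential operators of order two (Lemma~\ref{lem-pos}). This positivity
replaces the requirement that $f^{p/2}$ be a polynomial.

The step of passing to complex Gaussian vectors and recovering the gradient
from Cauchy's formula appears in \cite{CCLZ}. Our Bochner-type identity is a
complex version of the standard formula for the second moment of a divergence,
which is also the starting point of \cite{Kos}.

\subsection{Zero sets and sublevel sets}

Letting $p\to0$ in \eqref{eq-walsh-b} gives information on where $f$ is small.
Write $[f]_d$ for the Euclidean norm of the vector of coefficients of the
monomials of degree $d$ in $f$.

\begin{theorem}\label{th-zero}
Let $\mu=e^{-V}dx$ have curvature at most $\kappa$, and let $f$ be a nonzero
real polynomial of degree at most $d$. Then
\begin{equation}\label{eq-area}
\int_{\{f=0\}}e^{-V}\,d\mathcal H^{n-1}\le d\sqrt{\frac{\kappa}{2\pi}}.
\end{equation}
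If $[f]_d>0$, then, with an absolute constant $C$,
\begin{equation}\label{eq-small}
\mu\bigl(|f|\le\varepsilon\bigr)\le C\sqrt\kappa\,d\,
\bigl(\varepsilon/[f]_d\bigr)^{1/d}\qquad\forall\varepsilon>0 .
\end{equation}
\end{theorem}

For $\mu=\gamma^n$, the bound \eqref{eq-area} is Kane's theorem \cite{Kane} on
the Gaussian surface area of polynomial threshold functions, whose proof uses
rotation invariance. The constant is sharp, as one sees from $d$ parallel
hyperplanes close to the origin. Small-ball estimates in terms of $[f]_d$ were
obtained by Glazer and Mikulincer for log-concave product measures
\cite{GM22} and for certain symmetric log-concave measures \cite{GM26}. For
related lower bounds under products of bounded densities, see \cite{Kos2}.

\subsection{Unbounded curvature}

The proof of \eqref{eq-walsh-a} uses the bound on $D^2V$ only after integration
against a weight built from $f$. Therefore $D^2V$ has to be controlled only
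where polynomials of degree $d$ can concentrate. We call a probability measure
$\mu=e^{-V}dx$ \emph{regular} if it has finite moments of all orders,
$V\in C^2(\R^n)$, and $D^2V$ has at most polynomial growth.

\begin{theorem}\label{th-lc}
Let $\mu=e^{-V}dx$ be regular and log-concave. Suppose that
\begin{equation}\label{eq-frame}
D^2V(x)\le\sum_{i=1}^N b_i(x)\,v_i\otimes v_i,
\qquad \sum_{i=1}^N v_i\otimes v_i\le I,
\end{equation}
for some vectors $v_i\in\R^n$ and Borel functions $b_i\ge0$. Then, for all
$p\ge2$ and $d\in\N$,
\[
M_p(\mu,d)\le C\sqrt{\frac dp}\;\max_{1\le i\le N}\|b_i\|_{L^{pd}(\mu)}^{1/2},
\]
where $C$ is an absolute constant.
\end{theorem}

One can always take an orthonormal basis for the $v_i$ and
$b_i=\|D^2V\|_{\rm op}$. The next result does not require convexity, and it
determines the exact order of the constant.

\begin{theorem}\label{th-gibbs}
Let $\alpha>2$ and $J\ge0$. Let $\mu$ be the probability measure on $\R^n$ with
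density proportional to
\[
\exp\Bigl(-\sum_{j=1}^n|x_j|^\alpha-\frac12\langle Ax,x\rangle
-\langle y,x\rangle\Bigr),
\]
where $A$ is a real symmetric matrix, $y\in\R^n$, and
$|y_j|+\sum_k|A_{jk}|\le J$ for every $j$. Then, for all $p\ge2$ and $d\in\N$,
\[
c(\alpha,J)\,d^{1-\frac1\alpha}p^{-\frac1\alpha}
\le M_p(\mu,d)\le
C(\alpha,J)\,d^{1-\frac1\alpha}p^{-\frac1\alpha}.
\]
\end{theorem}

There is no smallness assumption on $J$. For $\alpha=4$ the theorem covers the
nearest-neighbour $\phi^4$ model on a graph of bounded degree, at every
temperature and uniformly in the volume. For products of Freud weights we
obtain the answer for every $\alpha>0$.

\begin{corollary}\label{cor-freud}
Let $\alpha>0$, $\beta:=\max(\alpha,2)$, and let $\nu_\alpha$ be the probability
measure on $\R$ with density proportional to $e^{-|t|^\alpha}$. Then, for all
$p\ge2$ and $d\in\N$,
\[
c(\alpha)\,d^{1-\frac1\beta}p^{-\frac1\beta}
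\le\sup_{n}M_p(\nu_\alpha^n,d)\le
C(\alpha)\,d^{1-\frac1\beta}p^{-\frac1\beta}.
\]
\end{corollary}

The upper bound for even integers $\alpha$ and $p$, with an unspecified
dependence on $p$, is \cite[Theorem~1.8]{Kos}.

\subsection{Unimodal densities}

The uniform distribution on the cube satisfies none of the assumptions above.
Here we compare complex shifts with Bernstein ellipses instead, and this works
for all $p\ge1$. Recall that a density on $\R$ is unimodal if its superlevel
sets are intervals.

\begin{theorem}\label{th-uni}
Let $\mu=\mu_1\otimes\cdots\otimes\mu_n$, where each $\mu_j$ has a unimodal
density bounded by $M$. Then
\[
M_p(\mu,d)\le17\,M d^2\qquad\forall p\in[1,\infty),\ d\in\N .
\]
\end{theorem}

In \cite[Theorem~1.6]{Kos} this is proved for even integers $p$, with a
constant of order $p^3$. By \cite{HST}, the factor $d^2$ cannot be improved.

\begin{remark}
We do not determine the order of $M_p(\mu,d)$ for $1\le p<2$ in the setting of
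Theorem~\ref{th-main}. Also, our method needs a density, so it does not address
the corresponding problem on the discrete cube.
\end{remark}

\subsection{Notation}

We write $\Pd$ for the space of polynomials of degree at most $d$ with complex
coefficients, regarded also as functions on $\C^n$. For a random variable $\xi$
we set $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$. On $\C^n$ we use
\[
\partial_j:=\frac{\partial}{\partial z_j},\qquad
\bar\partial_j:=\frac{\partial}{\partial\bar z_j},\qquad
\Lambda:=\sum_{j=1}^n\partial_j\bar\partial_j .
\]
The class $C_P^\infty(\C^n)$ consists of the smooth functions whose derivatives
of all orders have at most polynomial growth. The letters $C$ and $c$ stand for
positive constants that depend only on the parameters shown.

We use the following moment comparison of Carbery and Wright
\cite[Theorem~7]{CW}. There is an absolute constant $C_0\ge1$ such that, for
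every log-concave probability measure $\nu$ on a Euclidean space, every
complex-valued polynomial $P$ of degree at most $m$, and all $0<s\le q<\infty$,
\begin{equation}\label{eq-CW}
\bigl\||P|^{1/m}\bigr\|_{L^q(\nu)}
\le C_0\,\frac{\max(q,1)}{\max(s,1)}\,\bigl\||P|^{1/m}\bigr\|_{L^s(\nu)} .
\end{equation}

\section{Curvature bounded from above}

\subsection{Integration by parts in the complex domain}

In this subsection and the next one, $\mu=e^{-V}dx$ is regular, $f\in\Pd$,
$p>0$ and $\varepsilon>0$. Set
\[
h(z):=\bigl(|f(z)|^2+\varepsilon\bigr)^{p/2},\qquad
Z:=X+\sqrt r\,W,\qquad \Phi(r):=\E h(Z).
\]
Then $h\in C_P^\infty(\C^n)$, the function $\Phi$ is positive and continuous on
$[0,\infty)$, and the heat equation gives
\begin{equation}\label{eq-heat}
\Phi'(r)=\E\Lambda h(Z),\qquad\Phi''(r)=\E\Lambda^2h(Z).
\end{equation}

Fix $r>0$ and write $\sqrt r\,W=\xi+i\eta$, where $\xi$ and $\eta$ are
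independent centered Gaussian vectors with covariance $\frac r2I$. Fix real
numbers $\theta_0,\theta_1,\theta_2$ with
\[
\theta_0+\theta_1+\theta_2=1,\qquad\text{and put}\qquad
\lambda:=\theta_0+\theta_1-\theta_2 .
\]
Define
\[
a_j:=\theta_0\,\partial_{x_j}V(X)+\frac{2\theta_1}{r}\,\xi_j
+i\,\frac{2\theta_2}{r}\,\eta_j,
\qquad
D_j:=\theta_0\,\partial_{X_j}+\theta_1\,\partial_{\xi_j}
+i\theta_2\,\partial_{\eta_j}.
\]
Let $\psi=\psi(X,\xi,\eta)$ be a $C^1$ function that has at most polynomial
growth together with its gradient. Integration by parts in $X_j$, $\xi_j$ and
$\eta_j$ gives
\begin{equation}\label{eq-ibp-0}
\E[a_j\psi]=\E[D_j\psi].
\end{equation}
On functions of $Z=X+\xi+i\eta$ we have
$\partial_{X_j}=\partial_{\xi_j}=\partial_j+\bar\partial_j$ and
$i\partial_{\eta_j}=\bar\partial_j-\partial_j$. Hence
$D_j=\lambda\partial_j+\bar\partial_j$ on such functions. Furthermore,
\[
D_j\bar a_k=\theta_0^2\,\partial^2_{x_jx_k}V(X)
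+\frac2r(\theta_1^2+\theta_2^2)\,\delta_{jk}=:K_{jk}.
\]

In the operators below, the $a_j$ are coefficients and are never
differentiated. For $g\in C_P^\infty(\C^n)$, formula \eqref{eq-ibp-0} and its
complex conjugate give
\begin{equation}\label{eq-ibp-1}
\E\bigl[(a_j-\lambda\partial_j)g(Z)\bigr]=\E\,\bar\partial_jg(Z),
\qquad
\E\bigl[(\bar a_k-\lambda\bar\partial_k)g(Z)\bigr]=\E\,\partial_kg(Z).
\end{equation}
Next, for $\psi=(\bar a_k-\lambda\bar\partial_k)g(Z)$ we have
\[
D_j\psi=K_{jk}\,g(Z)
+(\bar a_k-\lambda\bar\partial_k)(\lambda\partial_j+\bar\partial_j)g(Z).
\]
We insert this in \eqref{eq-ibp-0}, move the term containing
$\lambda\partial_j$ to the left, and apply \eqref{eq-ibp-1} to
$\bar\partial_jg$. The result is
\begin{equation}\label{eq-ibp-2}
\E\bigl[(a_j-\lambda\partial_j)(\bar a_k-\lambda\bar\partial_k)g(Z)\bigr]
=\E\bigl[K_{jk}\,g(Z)+\partial_k\bar\partial_jg(Z)\bigr].
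\end{equation}

\subsection{Key lemmas}

For a polynomial $P$ in $n$ variables, let $\bar P$ be the polynomial with the
conjugate coefficients.

\begin{lemma}\label{lem-pos}
Suppose that $\deg P\le1$, or that $\deg P\le2$ and $p\ge2$. Then
\[
P(\partial)\bar P(\bar\partial)h\ge0\quad\text{on }\C^n .
\]
\end{lemma}

\begin{proof}
Fix $z_0\in\C^n$ and let $b:=f(z_0)$. Expanding both sides shows that
\[
(|b|^2+\varepsilon)(|f|^2+\varepsilon)
=|\bar bf+\varepsilon|^2+\varepsilon|f-b|^2 .
\]
Thus $|f|^2+\varepsilon=|u|^2(1+|v|^2)$ near $z_0$, where
\[
u:=\frac{\bar bf+\varepsilon}{\sqrt{|b|^2+\varepsilon}},\qquad
v:=\frac{\sqrt\varepsilon\,(f-b)}{\bar bf+\varepsilon}
\]
are holomorphic, $u(z_0)>0$ and $v(z_0)=0$. Taking the principal branch of
$u^{p/2}$, we get
\[
h=\sum_{k=0}^\infty\binom{p/2}{k}\,\bigl|u^{p/2}v^k\bigr|^2
\]
near $z_0$. The series can be differentiated term by term. For a holomorphic
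function $g$ one has $P(\partial)\bar P(\bar\partial)|g|^2=|P(\partial)g|^2$,
and $u^{p/2}v^k$ vanishes at $z_0$ to order at least $k$. Therefore
\[
P(\partial)\bar P(\bar\partial)h(z_0)
=\sum_{k=0}^{\deg P}\binom{p/2}{k}\,
\bigl|P(\partial)(u^{p/2}v^k)(z_0)\bigr|^2 .
\]
The coefficients with $k=0,1$ are positive, and the one with $k=2$ is
nonnegative when $p\ge2$.
\end{proof}

For a real symmetric matrix $B$, put
\[
\Lambda_Bh:=\sum_{j,k=1}^nB_{jk}\,\partial_j\bar\partial_kh .
\]
By Lemma~\ref{lem-pos}, the Hermitian matrix $(\partial_j\bar\partial_kh)$ is
positive semidefinite. Consequently,
\begin{equation}\label{eq-order}
B_1\le B_2\quad\Longrightarrow\quad\Lambda_{B_1}h\le\Lambda_{B_2}h .
\end{equation}

\begin{lemma}\label{lem-bochner}
Suppose that $p\ge2$, or that $\lambda=0$. Then
\[
\frac{\Phi'(r)^2}{\Phi(r)}\le\Phi''(r)
+\theta_0^2\,\E\bigl[\Lambda_{D^2V(X)}h(Z)\bigr]
+\frac2r(\theta_1^2+\theta_2^2)\,\Phi'(r).
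\]
\end{lemma}

\begin{proof}
For $t\in\R$, consider the random polynomial
\[
P(\zeta):=\sum_{j=1}^n(a_j-\lambda\zeta_j)\zeta_j-t .
\]
Its degree is at most two, and at most one if $\lambda=0$. By
Lemma~\ref{lem-pos}, $P(\partial)\bar P(\bar\partial)h(Z)\ge0$ almost surely.
We expand this expression and take expectations. For the terms linear in $t$
we use \eqref{eq-ibp-1} with $g=\partial_jh$ and $g=\bar\partial_kh$. For the
terms without $t$ we use \eqref{eq-ibp-2} with $g=\partial_j\bar\partial_kh$.
This gives
\[
0\le\E\sum_{j,k=1}^nK_{jk}\,\partial_j\bar\partial_kh(Z)
+\E\Lambda^2h(Z)-2t\,\E\Lambda h(Z)+t^2\,\E h(Z).
\]
Now use \eqref{eq-heat} and take $t=\Phi'(r)/\Phi(r)$.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $\mu$ be regular, $f\in\Pd$, $p>0$ and $\kappa>0$. Suppose that, for all
$\varepsilon>0$ and $w\in\C^n$,
\begin{equation}\label{eq-hyp}
\int_{\R^n}\Lambda_{D^2V(x)}h(x+w)\,\mu(dx)
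\le\kappa\int_{\R^n}\Lambda h(x+w)\,\mu(dx).
\end{equation}
Then \eqref{eq-walsh-b} holds for all $r>0$. If $p\ge2$, then so does
\eqref{eq-walsh-a}.
\end{lemma}

\begin{proof}
Let $R:=\Phi'/\Phi\ge0$. Conditioning on $W$ and using \eqref{eq-hyp}, we get
$\E[\Lambda_{D^2V(X)}h(Z)]\le\kappa\Phi'(r)$. Hence Lemma~\ref{lem-bochner}
gives
\begin{equation}\label{eq-R}
R'(r)\ge-\Bigl(\kappa\theta_0^2+\frac2r(\theta_1^2+\theta_2^2)\Bigr)R(r),
\end{equation}
where the $\theta_i$ may depend on $r$. Since $\deg f\le d$ and $\mu$ has all
moments, $\Phi(r)=O(r^{pd/2})$ as $r\to\infty$. Therefore
\begin{equation}\label{eq-infinity}
\liminf_{r\to\infty}\,rR(r)\le\frac{pd}2 .
\end{equation}

Let $p\ge2$. Choose
\[
\theta_0=\frac1{1+\kappa r},\qquad
\theta_1=\theta_2=\frac{\kappa r}{2(1+\kappa r)} .
\]
Then \eqref{eq-R} becomes $R'\ge-\frac{\kappa}{1+\kappa r}R$, so
$(1+\kappa r)R(r)$ is nondecreasing. By \eqref{eq-infinity}, this function is at
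most $\kappa pd/2$ everywhere. Integrating, we obtain
\[
\Phi(r)\le(1+\kappa r)^{pd/2}\,\Phi(0).
\]

Now let $p>0$ be arbitrary. Choose
\[
\theta_0=\frac1{2+\kappa r},\qquad
\theta_1=\frac{\kappa r}{2(2+\kappa r)},\qquad\theta_2=\frac12 .
\]
Then $\lambda=0$, and \eqref{eq-R} becomes
\[
R'\ge-\Bigl(\frac{\kappa}{2(2+\kappa r)}+\frac1{2r}\Bigr)R .
\]
Thus $\sqrt{r(2+\kappa r)}\,R(r)$ is nondecreasing, and by \eqref{eq-infinity}
it is at most $\sqrt\kappa\,pd/2$. In particular,
$R(r)\le\frac{pd}2\sqrt{\kappa/(2r)}$, which gives
\[
\Phi(r)\le e^{pd\sqrt{\kappa r/2}}\,\Phi(0).
\]
In both estimates we let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{th-walsh}}\label{sec-approx}

If $\mu$ is regular and $D^2V\le\kappa I$, then \eqref{eq-hyp} follows from
\eqref{eq-order}, and Lemma~\ref{lem-compare} applies.

In general, the convex function $\varphi(x):=\frac\kappa2|x|^2-V(x)$ is the
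supremum of a sequence of affine functions $\ell_1,\ell_2,\ldots$. Put
\[
\varphi_k:=\frac1k\log\Bigl(\frac1k\sum_{i=1}^ke^{k\ell_i}\Bigr),\qquad
\varrho_k(x):=\exp\Bigl(\varphi_k(x)-\frac\kappa2|x|^2\Bigr).
\]
Each $\varphi_k$ is smooth and convex, has bounded first and second
derivatives, and satisfies
\[
\max_{i\le k}\ell_i-\frac{\log k}k\le\varphi_k\le\varphi .
\]
Hence $\varrho_k\le e^{-V}$ and $\varrho_k\to e^{-V}$ pointwise. After
normalization, $\varrho_k\,dx$ is a regular measure with curvature at most
$\kappa$. The normalizing factor cancels from \eqref{eq-walsh-a}, so for
$p\ge2$
\[
\int_{\R^n}\E|f(x+\sqrt r\,W)|^p\varrho_k(x)\,dx
\le(1+\kappa r)^{pd/2}\int_{\R^n}|f|^p\,d\mu .
\]
Fatou's lemma gives \eqref{eq-walsh-a}, and \eqref{eq-walsh-b} follows in the
same way.

In the Gaussian example, $X_1+iX_2$ and $W_1+iW_2$ are independent
rotation-invariant complex Gaussian variables with second absolute moments
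$2/\kappa$ and $2$. Thus $f(X+\sqrt r\,W)$ has the same law as
$(1+\kappa r)^{d/2}f(X)$.
\qed

\subsection{Proof of Theorem~\ref{th-main}}\label{sec-main}

Let $U$ be a random vector in $\C^n$, independent of $X$, whose law is invariant
under multiplication by unimodular complex numbers. Cauchy's formula reads
\[
\sum_{j=1}^nU_j\,\partial_jf(X)
=\frac1{2\pi}\int_0^{2\pi}f(X+e^{i\phi}U)\,e^{-i\phi}\,d\phi .
\]
Hence, for $p\ge1$,
\begin{equation}\label{eq-cauchy}
\Bigl\|\sum_{j=1}^nU_j\,\partial_jf(X)\Bigr\|_p\le\|f(X+U)\|_p .
\end{equation}
Take $U=\sqrt r\,W$. Given $X$, the sum on the left has the law of
$\sqrt r\,|\nabla f(X)|\,W_1$. Therefore
\[
\sqrt r\,\|W_1\|_p\,\|\nabla f\|_{L^p(\mu)}\le\|f(X+\sqrt r\,W)\|_p .
\]
For $p\ge2$ we apply \eqref{eq-walsh-a} with $r=1/(\kappa d)$. Since
$\|W_1\|_p^p=\Gamma(1+\frac p2)\ge(\frac p{2e})^{p/2}$ and
$(1+\frac1d)^{d/2}\le\sqrt e$, we obtain
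\begin{equation}\label{eq-main}
\|\nabla f\|_{L^p(\mu)}\le e\sqrt{2\kappa d/p}\;\|f\|_{L^p(\mu)} .
\end{equation}
For $1\le p<2$ we apply \eqref{eq-walsh-b} with $r=2/(\kappa d^2)$. Since
$\|W_1\|_p\ge\|W_1\|_1=\sqrt\pi/2$, the resulting constant is
$e\sqrt{2/\pi}\,\sqrt\kappa\,d\le3\sqrt\kappa\,d$.
\qed

\begin{remark}
Let $g$ be a standard Gaussian variable. Jensen's inequality for the probability
measure with density proportional to $|t|^{pd}e^{-t^2/2}$ gives
\begin{equation}\label{eq-gauss-lower}
\frac{\|dg^{d-1}\|_p}{\|g^d\|_p}
\ge d\Bigl(\frac{\E|g|^{pd+2}}{\E|g|^{pd}}\Bigr)^{-1/2}
=\frac d{\sqrt{pd+1}}\ge\sqrt{\frac d{2p}} .
\end{equation}
After scaling, this shows that the order in \eqref{eq-main} is attained by
$f(x)=x_1^d$.
\end{remark}

\section{Zero sets and sublevel sets}

\subsection{Counting zeros on random complex lines}

Let $f\in\Pd$ be nonzero. For $x\in\R^n$ with $f(x)\ne0$ and for $w\in\C^n$, set
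\[
\mathcal J(x,w):=\frac1{2\pi}\int_0^{2\pi}\log|f(x+e^{i\phi}w)|\,d\phi
-\log|f(x)| .
\]
By Jensen's formula,
\begin{equation}\label{eq-jensen}
\mathcal J(x,w)=\sum_{\zeta}\log_+\frac1{|\zeta|}\ge0,
\end{equation}
where the sum is over the zeros of $\zeta\mapsto f(x+\zeta w)$, counted with
multiplicity.

\begin{lemma}\label{lem-jensen}
If $\mu$ has curvature at most $\kappa$, then
\[
\E\,\mathcal J(X,\sqrt r\,W)\le d\sqrt{\kappa r/2}\qquad\forall r>0 .
\]
\end{lemma}

\begin{proof}
First let $\mu$ be the normalization of one of the measures $\varrho_k\,dx$ from
Subsection~\ref{sec-approx}. Its density is dominated by a multiple of a
Gaussian density, so $\log|f(X)|$ is integrable. Letting $p\to0$ in
\eqref{eq-walsh-b}, we get
\[
\E\log|f(X+\sqrt r\,W)|-\E\log|f(X)|\le d\sqrt{\kappa r/2}.
\]
Since $e^{i\phi}W$ has the same law as $W$, the left-hand side equals
$\E\,\mathcal J(X,\sqrt r\,W)$. The general case follows from Fatou's lemma,
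because $\mathcal J\ge0$ and $\int\varrho_k\,dx\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-zero}}

We start with \eqref{eq-area}. Removing repeated factors does not change the
zero set or increase the degree, so we may assume that $f$ is square-free. Then
the algebraic set $\{f=0,\ \nabla f=0\}$ has dimension at most $n-2$, and hence
is $\mathcal H^{n-1}$-null. Thus it suffices to bound the integral over an
arbitrary compact subset $S$ of $\{f=0,\ \nabla f\ne0\}$.

Let $\mathbf n:=\nabla f/|\nabla f|$ on $S$. For small $\delta>0$, the map
$(y,t)\mapsto y+t\mathbf n(y)$ is injective on $S\times(-\delta,\delta)$, and
its Jacobian $\mathrm{Jac}(y,t)$ tends to $1$ as $t\to0$. Put
$x_r:=y+\sqrt r\,s\,\mathbf n(y)$. Then
\[
\frac{\E\,\mathcal J(X,\sqrt r\,W)}{\sqrt r}
\ge\int_S\int_{|s|<\delta/\sqrt r}
\E\,\mathcal J(x_r,\sqrt r\,W)\,e^{-V(x_r)}\,\mathrm{Jac}(y,\sqrt r\,s)
\,ds\,\mathcal H^{n-1}(dy).
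\]
Fix $y\in S$, $s\ne0$ and $w\in\C^n$, and let $\omega:=\sum_j\mathbf n_j(y)w_j$.
As $r\to0$,
\[
\frac{f(x_r+\zeta\sqrt r\,w)}{\sqrt r\,|\nabla f(y)|}\to s+\zeta\omega
\]
locally uniformly in $\zeta\in\C$. By Hurwitz's theorem and \eqref{eq-jensen},
\[
\liminf_{r\to0}\mathcal J(x_r,\sqrt r\,w)\ge\log_+\frac{|\omega|}{|s|}.
\]
The integral of the right-hand side over $s\in\R$ equals $2|\omega|$. For
$w=W$, the variable $\omega$ has the law of $W_1$, so $2\E|\omega|=\sqrt\pi$.
Since $V$ is continuous, Fatou's lemma and Lemma~\ref{lem-jensen} give
\[
\sqrt\pi\int_Se^{-V}\,d\mathcal H^{n-1}\le d\sqrt{\kappa/2}.
\]
This proves \eqref{eq-area}.

We turn to \eqref{eq-small}. Let
$f_d(z)=\sum_{|\mathbf m|=d}c_{\mathbf m}z^{\mathbf m}$ be the homogeneous part
of $f$ of degree $d$, and let $L:=\exp\E\log|f_d(W)|$. We have
\[
\E|f_d(W)|^2=\sum_{|\mathbf m|=d}\mathbf m!\,|c_{\mathbf m}|^2\ge[f]_d^2 .
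\]
Applying \eqref{eq-CW} to the law of $W$, with $q=2d$ and $s\to0$, we get
$[f]_d^{1/d}\le2C_0d\,L^{1/d}$.

The coefficient of $\zeta^d$ in $f(x+\zeta\sqrt r\,w)$ is $r^{d/2}f_d(w)$. The
mean of the logarithm of the modulus of a polynomial over the unit circle is at
least the logarithm of the modulus of its leading coefficient. Hence
\[
\E\,\mathcal J(x,\sqrt r\,W)\ge\log\frac{r^{d/2}L}{|f(x)|}.
\]
Choose $\sqrt r=e(\varepsilon/L)^{1/d}$. Then the right-hand side is at least
$d$ whenever $0<|f(x)|\le\varepsilon$. By Markov's inequality and
Lemma~\ref{lem-jensen},
\[
\mu(|f|\le\varepsilon)\le\sqrt{\kappa r/2}
\le\sqrt2\,eC_0\sqrt\kappa\,d\,\bigl(\varepsilon/[f]_d\bigr)^{1/d}.
\]
This proves \eqref{eq-small}.
\qed

\section{Unbounded curvature}

\subsection{Key lemmas}

For $D\ge1$, let $\mathcal G_D(\R^n)$ be the class of functions
\[
G=\prod_{i=1}^k|P_i|^{\tau_i},\qquad\tau_i>0,\qquad
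\sum_{i=1}^k\tau_i\deg P_i\le D,
\]
where the $P_i$ are complex-valued polynomials on $\R^n$. These are the usual
generalized nonnegative polynomials. The restriction of such a function to a
line belongs to $\mathcal G_D(\R)$.

\begin{lemma}\label{lem-effective}
Let $\mu=e^{-V}dx$ be regular and satisfy \eqref{eq-frame}. Let $p\ge2$,
$d\in\N$ and $K>0$. Suppose that
\[
\int_{\R^n}b_i\,G\,d\mu\le K\int_{\R^n}G\,d\mu
\qquad\forall G\in\mathcal G_{pd}(\R^n),\ 1\le i\le N .
\]
Then $M_p(\mu,d)\le2e\sqrt{Kd/p}$.
\end{lemma}

\begin{proof}
Let $f\in\Pd$, and let $h$ be as in Section~2. A direct computation gives
\[
H_i:=\Lambda_{v_i\otimes v_i}h
=\frac p2\,|\partial_{v_i}f|^2\,(|f|^2+\varepsilon)^{\frac p2-2}
\Bigl(\frac p2|f|^2+\varepsilon\Bigr).
\]
Fix $w\in\C^n$, and note that $|f(x+w)|^2$ is a polynomial in $x\in\R^n$ of
degree at most $2d$. If $p\ge4$, then $H_i(\cdot+w)\in\mathcal G_{pd}(\R^n)$.
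If $2\le p<4$, then $G_i\le H_i\le2G_i$ for
\[
G_i:=\frac p2\,|\partial_{v_i}f|^2\,(|f|^2+\varepsilon)^{\frac p2-1},
\]
and $G_i(\cdot+w)\in\mathcal G_{pd}(\R^n)$. In both cases
\[
\int_{\R^n}b_i(x)H_i(x+w)\,\mu(dx)\le2K\int_{\R^n}H_i(x+w)\,\mu(dx).
\]
By \eqref{eq-order} and \eqref{eq-frame}, we have
$\Lambda_{D^2V(x)}h\le\sum_ib_i(x)H_i$ and $\sum_iH_i\le\Lambda h$. Thus
\eqref{eq-hyp} holds with $\kappa=2K$, and Lemma~\ref{lem-compare} gives
\eqref{eq-walsh-a}. The derivation of \eqref{eq-main} in
Subsection~\ref{sec-main} uses nothing else about $\mu$.
\end{proof}

The next lemma is a restricted range inequality of a standard type. We include
the proof because we need to know how it depends on the linear term.

\begin{lemma}\label{lem-range}
Let $\alpha>2$, $|a|\le J$, $b\in\R$ and $D\ge1$. Let
$\omega(t):=\exp(-|t|^\alpha-\frac a2t^2-bt)$. Then, for every
$G\in\mathcal G_D(\R)$,
\[
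\int_\R|t|^\alpha G\omega\,dt
\le C(\alpha,J)\bigl(D+|b|^{\frac\alpha{\alpha-1}}\bigr)\int_\R G\omega\,dt .
\]
\end{lemma}

\begin{proof}
For $z\in\C$ and real $s$ with $|s|\ge1$, we have
\begin{equation}\label{eq-root}
\log|s-z|\le\log(9|s|)+\frac12\int_{-1}^1\log|u-z|\,du .
\end{equation}
Indeed, if $|z|\le2$, then $|s-z|\le3|s|$ and the last term is at least $-1$.
If $|z|>2$, then $|s-z|\le\frac32|s||z|$ and the last term is at least
$\log(|z|/2)$.

Define $T\ge1$ by $T^\alpha:=D+|b|^{\alpha/(\alpha-1)}$. Up to a constant
factor, $G(Ts)$ is a product of factors $|s-z_i|^{\tau_i}$ with
$\sum_i\tau_i\le T^\alpha$. Summing \eqref{eq-root} over these factors and
applying Jensen's inequality, we get
\[
G(Ts)\le(9|s|)^{T^\alpha}\,\frac1{2T}\int_{-T}^TG\,dt,\qquad|s|\ge1 .
\]
Since $T^2\le T^\alpha$ and $|b|\le T^{\alpha-1}$, we also have
\[
\bigl|\log\omega(Ts)+T^\alpha|s|^\alpha\bigr|\le T^\alpha(Js^2+|s|).
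\]
In particular, $\omega\ge e^{-(2+J)T^\alpha}$ on $[-T,T]$. Choose
$L=L(\alpha,J)\ge1$ such that
\[
\log(9s)+2+J+Js^2+s-s^\alpha\le-s\qquad\forall s\ge L .
\]
Then, for $|s|\ge L$,
\[
G(Ts)\,\omega(Ts)\le\frac{e^{-|s|}}{2T}\int_\R G\omega\,dt .
\]
Consequently,
\[
\int_{|t|\ge LT}|t|^\alpha G\omega\,dt
\le\Gamma(\alpha+1)\,T^\alpha\int_\R G\omega\,dt .
\]
The integral over $|t|<LT$ is at most $L^\alpha T^\alpha\int_\R G\omega\,dt$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-lc}}

Let $D:=pd\ge2$ and $G=\prod_i|P_i|^{\tau_i}\in\mathcal G_D(\R^n)$. We claim
that
\begin{equation}\label{eq-reverse}
\|G\|_{L^2(\mu)}\le(2C_0)^{D+1}\|G\|_{L^1(\mu)} .
\end{equation}
Approximating the $\tau_i$ from below and using dominated convergence, we may
assume that all the numbers $k\tau_i$ are integers for some $k\in\N$. Then
$P:=\prod_iP_i^{k\tau_i}$ has degree at most $m:=\lceil kD\rceil$, and
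$G=(|P|^{1/m})^s$ with $s:=m/k\in[D,D+1]$. Now \eqref{eq-reverse} follows from
\eqref{eq-CW} with $q=2s$.

By H\"older's inequality and \eqref{eq-reverse},
\[
\int_{\R^n}b_iG\,d\mu
\le\|b_i\|_{L^D(\mu)}\|G\|_{L^1(\mu)}^{1-\frac2D}\|G\|_{L^2(\mu)}^{\frac2D}
\le(2C_0)^3\,\|b_i\|_{L^D(\mu)}\int_{\R^n}G\,d\mu .
\]
The theorem follows from Lemma~\ref{lem-effective}.
\qed

\subsection{Proof of Theorem~\ref{th-gibbs}}

In this proof, $C$ depends only on $\alpha$ and $J$. The measure $\mu$ is
regular. Let $G\in\mathcal G_{pd}(\R^n)$ be nonzero, and let $\nu$ be the
probability measure proportional to $G\mu$. We claim that
\begin{equation}\label{eq-moment}
m:=\max_{1\le j\le n}\int_{\R^n}|x_j|^\alpha\,d\nu\le Cpd .
\end{equation}
Clearly, $m<\infty$. Fix $j$ and apply Lemma~\ref{lem-range} in the variable
$x_j$, with $a=A_{jj}$ and
\[
b=b(x):=y_j+\sum_{k\ne j}A_{jk}x_k .
\]
Integrating over the other variables, we get
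\[
\int_{\R^n}|x_j|^\alpha\,d\nu
\le C\Bigl(pd+\int_{\R^n}|b(x)|^{\frac\alpha{\alpha-1}}\,d\nu\Bigr).
\]
By Minkowski's inequality, $\|b\|_{L^\alpha(\nu)}\le J(1+m)^{1/\alpha}$. Since
$\frac\alpha{\alpha-1}\le\alpha$, it follows that
\[
m\le C\bigl(pd+(1+m)^{\frac1{\alpha-1}}\bigr).
\]
As $\frac1{\alpha-1}<1$, this implies \eqref{eq-moment}.

The operator norm of $A$ is at most $J$. Hence \eqref{eq-frame} holds with the
standard basis as the $v_j$ and with
$b_j(x):=\alpha(\alpha-1)|x_j|^{\alpha-2}+J$. By \eqref{eq-moment} and Jensen's
inequality, $\int b_j\,d\nu\le C(pd)^{1-2/\alpha}$. Thus
Lemma~\ref{lem-effective} gives
\[
M_p(\mu,d)\le C\,(pd)^{\frac12-\frac1\alpha}\sqrt{d/p}
=C\,d^{1-\frac1\alpha}p^{-\frac1\alpha}.
\]

For the lower bound, take $f(x)=x_1^d$ and $G(x)=|x_1|^{pd}$. By Jensen's
inequality and \eqref{eq-moment},
\[
\frac{\|\nabla f\|_{L^p(\mu)}}{\|f\|_{L^p(\mu)}}
=d\Bigl(\int_{\R^n}|x_1|^{-p}\,d\nu\Bigr)^{1/p}
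\ge d\,m^{-1/\alpha}\ge d\,(Cpd)^{-1/\alpha}.
\]
This is the required lower bound.
\qed

\section{Unimodal densities and Gaussian mixtures}

\subsection{Key lemmas}

The first lemma is a version of the mixture argument of \cite[Section~4]{Kos}.
We apply Jensen's inequality to the norm rather than to its square, which
allows all $p\ge1$.

\begin{lemma}\label{lem-mix}
Let $\nu$ be a probability measure on $\R$ with finite moments of all orders.
Let $X_j=c_j+R_jY_j$, $1\le j\le n$, where the triples $(c_j,R_j,Y_j)$ are
independent, $R_j\ge0$, and $Y_j$ has law $\nu$ and is independent of
$(c_j,R_j)$. Suppose that $\E[R_j\mid X_j]\ge\delta>0$ almost surely for every
$j$. Then the law $\mu$ of $X=(X_1,\ldots,X_n)$ satisfies
\[
M_p(\mu,d)\le\delta^{-1}M_p(\nu^n,d)\qquad\forall p\ge1 .
\]
\end{lemma}

\begin{proof}
Let $f\in\Pd\cap L^p(\mu)$. Condition on all the pairs $(c_j,R_j)$ and consider
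the polynomial $y\mapsto f(c_1+R_1y_1,\ldots,c_n+R_ny_n)$. Averaging the
inequality for $\nu^n$, we get
\[
\Bigl\|\Bigl(\sum_{j=1}^nR_j^2\,|\partial_jf(X)|^2\Bigr)^{1/2}\Bigr\|_p
\le M_p(\nu^n,d)\,\|f(X)\|_p .
\]
Conditional expectation given $X$ is a contraction on $\R^n$-valued $L^p$. We
apply it to the vector $(R_j|\partial_jf(X)|)_{j\le n}$. By independence,
$\E[R_j\mid X]=\E[R_j\mid X_j]\ge\delta$. Hence the left-hand side is at least
$\delta\|\nabla f\|_{L^p(\mu)}$.
\end{proof}

\begin{lemma}\label{lem-arcsine}
Let $\nu$ be the law of $\cos\Theta$, where $\Theta$ is uniform on $[0,2\pi]$.
Then
\[
M_p(\nu^n,d)\le\frac{e^2}{\sqrt2}\,d^2\qquad\forall p\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\Theta_1,\ldots,\Theta_n$ be uniform on $[0,2\pi]$, let $U_1,\ldots,U_n$ be
uniform on the unit circle, and let all these variables be independent. Put
\[
Y:=(\cos\Theta_1,\ldots,\cos\Theta_n),\qquad t:=\frac2d,\qquad
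\delta:=\cosh t-1\ge\frac2{d^2}.
\]
The curve $\{\cos(\phi+it)\colon\phi\in\R\}$ bounds the ellipse
\[
\mathcal E:=\{z\in\C\colon|z-1|+|z+1|\le2\cosh t\},
\]
which contains the closed $\delta$-neighbourhood of $[-1,1]$.

Let $u$ be continuous and subharmonic on $\C$. Let $H$ be continuous on
$\mathcal E$, harmonic in its interior, and equal to $u$ on its boundary. Then
\[
\E u(\cos\Theta_1+\delta U_1)\le\E H(\cos\Theta_1+\delta U_1)
=\E H(\cos\Theta_1).
\]
The function $\zeta\mapsto H(\cos\zeta)$ is harmonic, even and $2\pi$-periodic
in the strip $|\operatorname{Im}\zeta|<t$. Hence
$s\mapsto\E H(\cos(\Theta_1+is))$ is affine and even on $[-t,t]$, and so it is
constant. Therefore
\[
\E u(\cos\Theta_1+\delta U_1)\le\E u(\cos(\Theta_1+it)).
\]
Let $f\in\Pd$. Applying this to $|f|^p$ in each variable in turn, we obtain
\[
\|f(Y+\delta U)\|_p
\le\bigl\|f\bigl(\cos(\Theta_1+it),\ldots,\cos(\Theta_n+it)\bigr)\bigr\|_p .
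\]

For fixed $\Theta_1,\ldots,\Theta_n$, the function
\[
T(\zeta):=f\bigl(\cos(\Theta_1+\zeta),\ldots,\cos(\Theta_n+\zeta)\bigr)
\]
is a trigonometric polynomial of degree at most $d$. Thus $e^{id\zeta}T(\zeta)$
is an algebraic polynomial in $e^{i\zeta}$, and its integral means over circles
increase with the radius. This gives the classical bound
\[
\int_0^{2\pi}|T(\phi+it)|^p\,d\phi\le e^{pdt}\int_0^{2\pi}|T(\phi)|^p\,d\phi .
\]
We average it over the $\Theta_j$, using the invariance of their joint law under
shifts modulo $2\pi$. Together with \eqref{eq-cauchy}, this yields
\[
\delta\,\Bigl\|\sum_{j=1}^nU_j\,\partial_jf(Y)\Bigr\|_p
\le\|f(Y+\delta U)\|_p\le e^2\|f(Y)\|_p .
\]

Finally, for $b\in\C^n$ the sum $S:=\sum_jb_jU_j$ satisfies $\E|S|^2=|b|^2$ and
$\E|S|^4\le2|b|^4$. By H\"older's inequality, $\|S\|_p\ge\E|S|\ge|b|/\sqrt2$.
Hence $\|\nabla f(Y)\|_p\le\sqrt2\,e^2\delta^{-1}\|f(Y)\|_p$, and the lemma
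follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th-uni}}

Let $\omega$ be uniform on the unit sphere of $\R^3$. Then $\omega_1$ is uniform
on $[-1,1]$, and $\omega_1=\sigma\cos\Theta$, where
$\sigma:=(\omega_1^2+\omega_2^2)^{1/2}$ and $\Theta$ is uniform and independent
of $\sigma$. Also, $\omega_2=(1-\omega_1^2)^{1/2}\cos\Psi$ with $\Psi$ uniform
and independent of $\omega_1$. Thus $\sigma\ge|\cos\Psi|$, and
\[
\E[\sigma\mid\omega_1]\ge\frac2\pi .
\]

Let $\varrho\le M$ be a unimodal probability density. For $t>0$, let $L(t)$ and
$c(t)$ be the length and the midpoint of the interval $\{\varrho>t\}$. The
function $L$ is nonincreasing, and $\int_0^ML\,dt=1$. Let $T$ have density $L$
and be independent of $\omega$. Put
\[
\xi:=c(T)+\tfrac12L(T)\,\omega_1=c(T)+R\cos\Theta,\qquad
R:=\tfrac12L(T)\,\sigma .
\]
The pair $(\xi,T)$ is uniformly distributed under the graph of $\varrho$. Hence
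$\xi$ has density $\varrho$ and, given $\xi=x$, the variable $T$ is uniform on
$[0,\varrho(x)]$. Since $\E[R\mid T,\omega_1]\ge L(T)/\pi$, we get
\[
\E[R\mid\xi=x]\ge\frac1{\pi\varrho(x)}\int_0^{\varrho(x)}L\,dt
\ge\frac1{\pi M}\int_0^ML\,dt=\frac1{\pi M}.
\]
We use this representation independently in each coordinate.
Lemmas~\ref{lem-mix} and~\ref{lem-arcsine} give
\[
M_p(\mu,d)\le\frac{\pi e^2}{\sqrt2}\,Md^2\le17\,Md^2 .
\]
The theorem is proved.
\qed

\subsection{Proof of Corollary~\ref{cor-freud}}

For $\alpha>2$, apply Theorem~\ref{th-gibbs} with $J=0$.

Let $0<\alpha\le2$. The function $s\mapsto e^{-s^{\alpha/2}}$ is completely
monotone. By Bernstein's theorem, $\nu_\alpha$ is the law of $Rg$, where $g$ is
a standard Gaussian variable and $R>0$ is independent of $g$. If $\varrho$ is
the density of $\nu_\alpha$, then $\E R^{-1}=\sqrt{2\pi}\,\varrho(0)$. As
functions of $R$, the quantity $R^{-1}$ is decreasing and $e^{-x^2/(2R^2)}$ is
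nondecreasing. Therefore, by Chebyshev's association inequality,
\[
\E[R\mid Rg=x]
=\frac{\E\,e^{-x^2/(2R^2)}}{\E\bigl[R^{-1}e^{-x^2/(2R^2)}\bigr]}
\ge\frac1{\E R^{-1}} .
\]
The upper bound now follows from Lemma~\ref{lem-mix} and Theorem~\ref{th-main},
applied to $\gamma^n$.

For the lower bound, take $f=S_n^d$, where $S_n(x):=n^{-1/2}(x_1+\ldots+x_n)$.
Then $|\nabla f|=d|S_n|^{d-1}$. Under $\nu_\alpha^n$, all absolute moments of
$S_n$ converge to those of $\sigma_\alpha g$, where $\sigma_\alpha^2$ is the
variance of $\nu_\alpha$. By \eqref{eq-gauss-lower},
\[
\sup_nM_p(\nu_\alpha^n,d)\ge\sigma_\alpha^{-1}\sqrt{d/(2p)},
\]
as required.
\qed

\end{document}
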